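\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inn}[2]{\langle #1, #2 \rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\inter}{Int}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Tropical Lagrangians from concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matessi's theorem that the piecewise linear Lagrangian lift of a smooth tropical hypersurface in $\R^2$ or $\R^3$ is a Hausdorff limit of smooth Lagrangian submanifolds homeomorphic to it. The proof works in every dimension. Both the piecewise linear lift and the smooth one are doubles of a piece of the gradient graph of a concave function, and one linear projection identifies each of these pieces with the complement of finitely many disjoint convex sets.
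\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result.}
To a smooth tropical hypersurface $\Xi \subset \R^n$, Matessi \cite{Mat1} associates a piecewise linear Lagrangian $\hat\Xi \subset (\C^*)^n$, called its PL lift. The main theorem of \cite{Mat1} says that for $n=2$ and $n=3$ the PL lift is a Hausdorff limit of smooth Lagrangian submanifolds homeomorphic to it. We prove the following statement, which contains that theorem.

\begin{thm} \label{main_thm}
Let $\Xi$ be a smooth tropical hypersurface in $\R^n$, with $n$ arbitrary. There are constants $t_0, c>0$, a smooth family $\mathcal L_t$, $0<t<t_0$, of smooth properly embedded Lagrangian submanifolds of $(\C^*)^n$, and homeomorphisms
\[ \Psi_t \colon \mathcal L_t \longrightarrow \hat\Xi \]
which move no point by more than $c\sqrt t$. In particular $\mathcal L_t$ converges to $\hat\Xi$ in the Hausdorff topology as $t \to 0$.
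\end{thm}

Distances are measured in the flat metric of $(\C^*)^n \cong \R^n \times \R^n/\Z^n$.

\subsection{Earlier constructions}
Matessi's proof is in \cite{Mat1} for $n=2$ and in the sequel \cite{Mat2} for $n=3$. It places a Lagrangian pair of pants over each vertex of $\Xi$, trims these local models, and glues them over the other faces by partial Legendre transforms. It relies on the definiteness of a certain Hessian, which is checked there in these two dimensions. Lifts of tropical curves were also constructed by Mikhalkin \cite{Mikh} and by Mak and Ruddat \cite{MR}. Li \cite{Li} constructed special Lagrangian pairs of pants in all dimensions. His introduction lists the extension of Matessi's results to $n \geq 4$ as conjectural, and we have not found a proof of it in the literature.

The work closest to ours is that of Hicks \cite{Hicks}. In any dimension, he obtains a smooth Lagrangian by surgery of the zero section with the gradient graph of a smoothed tropical polynomial. The approximation statement in his Theorem A concerns the projection of this Lagrangian to $\R^n$. The idea of joining two sections along level sets of convex functions is his, and our Section \ref{smooth_lifts} is an explicit, symmetric variant of his construction. What we add is the observation that $\hat\Xi$ comes from the \emph{unsmoothed} tropical polynomial by the same recipe, together with a direct comparison of the two lifts. The tool for this comparison is Minty's classical parametrization of a monotone graph \cite{Minty}.

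\subsection{Sketch of the proof of Theorem \ref{main_thm}}
The hypersurface $\Xi$ is the corner locus of a concave function $\check\nu = \min_v \ell_v$, where $\ell_v$ is affine with slope $v \in \Z^n$. Take the graph of the multivalued gradient of $\check\nu$ and delete the part lying over the interiors of the regions $\check v$ where $\check\nu = \ell_v$. The two images of what remains under $(x,p) \mapsto (x, \pm p/2 \bmod \Z^n)$ form $\hat\Xi$. The same recipe, applied to an explicit concave perturbation $f_t$ of $\check\nu$, gives $\mathcal L_t$. In this case the deleted regions are smooth convex sets $U_v \subset \check v$.

The linear map $(x,p) \mapsto x-p$ sends the gradient graph of any concave function homeomorphically onto $\R^n$. So $\hat\Xi$ is the double of $\R^n$ with the polyhedra $\check v - v$ cut out, and $\mathcal L_t$ is the double of $\R^n$ with the sets $U_v - v$ cut out. The translations have moved these holes apart, so each can be treated on its own, by sliding along the normal rays of $U_v - v$. This gives the homeomorphism and the convergence at once. We need no local models, blow ups, Hessian computations or gluing over the faces of $\Xi$.

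\subsection{Structure of the paper}
Section \ref{pl_lifts} recalls the PL lift and describes it as a double. Section \ref{smooth_lifts} constructs $\mathcal L_t$, and Section \ref{comparison} compares the two. We assume only textbook facts about convex sets and regular subdivisions \cite{Rock, MS}. No result of the papers discussed above is used.

\subsection{Notation.}
We identify vectors and covectors of $\R^n$ by the standard inner product. For $W \subset \R^n$, we write $\inter W$ and $\partial W$ for the interior and the boundary in $\R^n$. If $f \colon \R^n \to \R$ is concave, its superdifferential and its gradient graph are
\[ Df(x) = \{ p \mid f(x') \leq f(x) + \inn{p}{x'-x} \text{ for all } x' \}, \]
\[ \Gr(f) = \{ (x,p) \in \R^n \times \R^n \mid p \in Df(x) \}. \]
The set $\Gr(f)$ is closed, and $Df(x) = \{df(x)\}$ wherever $f$ is differentiable.

\section{Tropical hypersurfaces and doubles} \label{pl_lifts}

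\subsection{The set-up}
Let $T = \R^n/\Z^n$ and write $[y]$ for the class of $y \in \R^n$. We identify $(\C^*)^n$ with $\R^n \times T$ by $z_i = \exp(x_i + 2\pi \sqrt{-1}\, y_i)$ and use the symplectic form $\omega = \sum dx_i \wedge dy_i$.

Let $P \subset \R^n$ be a lattice polytope, let $A = P \cap \Z^n$, and assume $k = |A| \geq 2$. Let $\nu \colon P \to \R$ be a convex piecewise affine function whose domains of linearity triangulate $P$ into elementary simplices. Here \emph{elementary} means that the vertices of the simplex are part of an affine basis of $\Z^n$. In particular every point of $A$ is a vertex of the triangulation. Put
\[ \ell_v(x) = \inn{v}{x} + \nu(v), \qquad \check\nu = \min_{v \in A} \ell_v. \]
The locus $\Xi$ where $\check\nu$ is not smooth is, by definition, a \emph{smooth tropical hypersurface}.

For a simplex $e$ of the triangulation, let $\check e$ be the polyhedron on which $\ell_v = \check\nu$ for all vertices $v$ of $e$. We recall the standard duality. For each $x$, the points $v \in A$ with $\ell_v(x) = \check\nu(x)$ are the vertices of a simplex $e(x)$ of the triangulation, and $D\check\nu(x) = e(x)$. Thus $x \in \check e$ exactly when $e$ is a face of $e(x)$. For $v \in A$ the set
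\[ \inter \check v = \{ \ell_v < \ell_u \text{ for all } u \neq v \} \]
is non-empty, and $\Xi = \R^n \setminus \bigcup_v \inter \check v$.

\begin{defi}[{\cite[Section 2]{Mat1}}]
For a simplex $e$ with $\dim e \geq 1$, the \emph{coamoeba} $C_e \subset T$ consists of the points $[\pm p/2]$, where $p$ is a vertex or a relative interior point of $e$. The \emph{PL lift} of $\Xi$ is
\[ \hat\Xi = \bigcup_{\dim e \geq 1} \check e \times C_e. \]
\end{defi}

\subsection{The PL lift is a double} \label{doubles}
Consider the two proper maps
\[ j_\pm \colon \R^n \times P \to \R^n \times T, \qquad j_\pm(x,p) = (x, [\pm p/2]). \]
They do not increase distances, and they agree at $(x,p)$ exactly when $p \in \Z^n$. For a closed set $\Lambda \subset \R^n \times P$ let
\[ \Lambda^{\Z} = \Lambda \cap (\R^n \times \Z^n), \qquad L(\Lambda) = j_+(\Lambda) \cup j_-(\Lambda). \]
Call $\Lambda$ a \emph{sheet} if, for $a, a' \in \Lambda$, each of the equations $j_+(a) = j_+(a')$ and $j_+(a) = j_-(a')$ implies $a = a'$. In that case $j_\pm$ are closed embeddings of $\Lambda$. The closed set $L(\Lambda)$ is then homeomorphic to the \emph{double} of $\Lambda$, that is, to two copies of $\Lambda$ glued by the identity along $\Lambda^\Z$.

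\begin{lem} \label{pl_double}
The set $\Lambda_0 = \Gr(\check\nu) \cap (\Xi \times \R^n)$ is a sheet, and
\[ L(\Lambda_0) = \hat\Xi, \qquad \Lambda_0^\Z = \bigcup_{v \in A} \partial \check v \times \{v\}. \]
\end{lem}

\begin{proof}
The fibre of $\Lambda_0$ over $x \in \Xi$ is the simplex $e(x)$, whose lattice points are its vertices. This gives the formula for $\Lambda_0^\Z$. The fibre of $\hat\Xi$ over $x$ is the union of the $C_e$ over the faces $e$ of $e(x)$ of positive dimension. This union is $\{ [\pm p/2] \mid p \in e(x) \}$, so $L(\Lambda_0) = \hat\Xi$.

Since $e(x)$ is elementary, its barycentric coordinates $b_i$ extend to affine functions with integer coefficients. Let $p, p' \in e(x)$. If $p - p' \in 2\Z^n$, then $b_i(p) - b_i(p') \in 2\Z$ for all $i$. If $p + p' \in 2\Z^n$, then $b_i(p) + b_i(p') \in 2\Z$ for all $i$. As $b_i(p)$ and $b_i(p')$ lie in $[0,1]$, either condition forces $b_i(p) = b_i(p')$. Hence $p = p'$, and $\Lambda_0$ is a sheet.
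\end{proof}

\section{The smooth lifts} \label{smooth_lifts}

\subsection{Rounding the regions $\check v$}
For $t>0$ and $v \in A$ define
\[ g = -t \log \sum_{u \in A} \exp\left(-\frac{\ell_u}{t}\right), \qquad
h_v = \frac{\ell_v - g}{t} = \log \sum_{u \in A} \exp\left(\frac{\ell_v - \ell_u}{t}\right). \]
The functions $h_v$ are smooth and positive, and they are convex by H\"older's inequality. Directly from the definitions,
\begin{equation} \label{softmin}
\begin{gathered}
\sum_v \exp(-h_v) = 1, \qquad dg = \sum_v \exp(-h_v)\, v \in P, \\
\check\nu - t \log k \leq g \leq \check\nu.
\end{gathered}
\end{equation}
Consider the convex sets
\[ U_v = \{ h_v \leq 1/4 \} \ \subset \ V_v = \{ h_v < \log 2 \}. \]
By the first identity in \eqref{softmin}, on $V_v$ we have $h_u > \log 2 > h_v$ for all $u \neq v$. In particular $V_v \subset \inter \check v$. The next lemma is an instance of Hoffman's bound for linear inequalities \cite{Hoff}.

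\begin{lem} \label{cores}
There is a constant $c_1$ such that, for all small $t$ and all $v$, every point of $\check v$ lies within distance $c_1 t$ of a point where $h_v < 1/4$.
\end{lem}

\begin{proof}
Write the polyhedron $\check v$ as $Q + R$, where $Q \subset \check v$ is compact and $R$ is the recession cone. Thus $\inn{u-v}{r} \geq 0$ for $r \in R$ and $u \in A$. Fix $x_0 \in \inter \check v$ and $\alpha>0$ with $(\ell_u - \ell_v)(x_0) \geq \alpha$ for all $u \neq v$. Let $\theta = t \log(4k)/\alpha$, which is at most $1$ for small $t$. Move the point $q + r \in Q + R$ to
\[ x' = (1-\theta) q + \theta x_0 + r. \]
The displacement is at most $\theta \max_{q \in Q} |x_0 - q|$, a constant times $t$. For $u \neq v$ we have $(\ell_u - \ell_v)(x') \geq \theta\alpha = t\log(4k)$. Hence $h_v(x') \leq \log\left(1 + \frac{k-1}{4k}\right) < \frac14$.
\end{proof}

Fix $t_0 \leq 1/(4c_1)$ such that the lemma holds for $0<t<t_0$, and take $t$ in this range from now on. A critical point of a convex function is a global minimum, so
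\begin{equation} \label{regular}
dh_v \neq 0 \quad \text{wherever } h_v \geq 1/4.
\end{equation}
Therefore $U_v$ has non-empty interior $\{h_v < 1/4\}$ and smooth boundary.

\subsection{The construction}
Choose a smooth non-decreasing function $\beta \colon \R \to \R$ with
\[ \beta(1/4) = 0, \qquad \beta'(1/4) > 0, \qquad \beta = 1 \text{ on } [1/2, \infty). \]
Let $\psi$ be the primitive of $\sqrt{\max(\beta, 0)}$ with $\psi(1/2) = 1/2$. It is a convex $C^1$ function with $0 \leq \psi' \leq 1$, and it attains its minimum exactly on $(-\infty, 1/4]$. Moreover $0 \leq \psi(r) - r \leq 1/2$ for $r \geq 0$, and $\psi(r) = r$ for $r \geq 1/2$. Our perturbation of $\check\nu = \min_v \ell_v$ is
\begin{equation} \label{ft}
f_t = \min_{v \in A} \bigl( \ell_v - t\, \psi(h_v) \bigr).
\end{equation}

\begin{lem} \label{properties}
The function $f_t$ is concave and of class $C^1$. Moreover:
\begin{itemize}
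\item[a)] $f_t = \ell_v - t\psi(h_v)$ on $V_v$, and $f_t = g$ on $V_* = \bigcap_v \{ h_v > 1/2 \}$;
\item[b)] $|f_t - \check\nu| \leq c_2 t$ everywhere, where $c_2 = \log k + 1/2$;
\item[c)] $df_t$ takes values in $P$, and for $v \in A$ we have $df_t(x) = v$ if and only if $x \in U_v$.
\end{itemize}
\end{lem}

\begin{proof}
Each term in \eqref{ft} is concave, because $\psi$ is convex and non-decreasing. Hence $f_t$ is concave. The $v$-th term equals $g - t(\psi(h_v) - h_v)$, so it lies between $g - t/2$ and $g$, and it equals $g$ where $h_v \geq 1/2$. Since $\log 2 > 1/2$, this gives a), and together with \eqref{softmin} it gives b). The open sets $V_v$ and $V_*$ cover $\R^n$, so $f_t$ is $C^1$.

On $V_*$ we have $df_t = dg \in P$. On $V_v$ we have
\begin{equation} \label{dft}
df_t = v - t\,\psi'(h_v)\, dh_v = v + \psi'(h_v)(dg - v) \in P.
\end{equation}
Finally, on all of $\R^n$,
\[ f_t - \ell_v \leq -t\psi(h_v) \leq -t \min \psi, \]
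and both inequalities are equalities exactly on the non-empty set $U_v$. So $U_v$ is the set of maxima of the concave function $f_t - \ell_v$, which is also the set of its critical points.
\end{proof}

\begin{defi}
Let $\mathcal H_t = \R^n \setminus \bigcup_v \inter U_v$, let $\Lambda_t$ be the graph of $df_t$ over $\mathcal H_t$, and put
\[ \mathcal L_t = L(\Lambda_t) = \left\{ \left(x, \left[\pm \tfrac12\, df_t(x)\right]\right) \mid x \in \mathcal H_t \right\}. \]
\end{defi}

The set $\Lambda_t$ has at most one point over each $x$, so it is a sheet. By Lemma \ref{properties} c),
\begin{equation} \label{seam}
\Lambda_t^\Z = \bigcup_{v \in A} \partial U_v \times \{v\}.
\end{equation}

\begin{prop} \label{smooth}
The sets $\mathcal L_t$, $0<t<t_0$, form a smooth family of smooth properly embedded Lagrangian submanifolds of $\R^n \times T$.
\end{prop}

\begin{proof}
We know from \S\ref{doubles} that $\mathcal L_t$ is closed. Over $V_*$ it consists of the graphs of the closed one forms $\pm dg/2$, and these are disjoint by \eqref{seam}. Over $V_v$ consider
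\[ Y = \{ (x,s) \in V_v \times \R \mid s^2 = \beta(h_v(x)) \}, \qquad
\Phi(x,s) = \left(x, \left[ \tfrac12 \bigl(v - st\, dh_v(x)\bigr) \right] \right). \]
The points of $Y$ are the pairs $(x, \pm\psi'(h_v(x)))$ with $x \in V_v \cap \mathcal H_t$. By \eqref{dft} and the equality $[v/2] = [-v/2]$, the map $\Phi$ sends such a pair to $j_\pm(x, df_t(x))$. By \eqref{seam} these two images coincide only when $s=0$. Thus $\Phi$ is a bijection from $Y$ onto the part of $\mathcal L_t$ over $V_v$.

The differential $2s\, ds - \beta'(h_v)\, dh_v$ of the equation of $Y$ is non-zero at every point of $Y$. Indeed, if $s=0$ then $h_v = 1/4$, and \eqref{regular} applies. So $Y$ is a smooth $n$-manifold. Again by \eqref{regular}, $\partial_s \Phi$ is a non-zero vector tangent to $T$ at each point of $Y$, so $\Phi$ is an immersion. As $|s| \leq 1$ on $Y$, the map $\Phi \colon Y \to V_v \times T$ is proper, and hence an embedding. Finally
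\[ \Phi^* \omega = -\tfrac{t}{2}\, dh_v \wedge ds, \]
and this vanishes on $Y$, where $ds$ and $dh_v$ satisfy the non-trivial linear relation $2s\,ds = \beta'(h_v)\,dh_v$. All these local descriptions depend smoothly on $t$.
\end{proof}

\begin{ex}
Let $n=1$, $P = [0,1]$ and $\nu = 0$. Then $\Xi = \{0\}$ and $\hat\Xi$ is the circle $\{0\} \times T$. The set $\mathcal H_t$ is an interval of length proportional to $t$, along which $df_t$ decreases from $1$ to $0$. The two arcs $y = \pm df_t/2$ meet at $y = [1/2]$ and at $y = [0]$, with vertical tangents, and form a smooth circle close to $\hat\Xi$.
\end{ex}

\section{Comparing the two lifts} \label{comparison}

\subsection{Flattening a gradient graph}
Define
\[ m \colon \R^n \times \R^n \to \R^n, \qquad m(x,p) = x - p. \]
The following lemma is classical. Part b) goes back to Minty \cite{Minty} and Moreau \cite{Moreau}, and estimates such as a) are standard in variational analysis (see \cite{AW}). We include the proof.

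\begin{lem} \label{minty}
Let $f, \tilde f \colon \R^n \to \R$ be concave, with $|f - \tilde f| \leq \epsilon$ everywhere.
\begin{itemize}
\item[a)] If $a \in \Gr(f)$ and $\tilde a \in \Gr(\tilde f)$, then $|a - \tilde a|^2 \leq |m(a) - m(\tilde a)|^2 + 4\epsilon$.
\item[b)] The map $m \colon \Gr(f) \to \R^n$ is a homeomorphism.
\end{itemize}
\end{lem}

\begin{proof}
Let $a = (x,p)$ and $\tilde a = (\tilde x, \tilde p)$. Adding the inequalities
\[ f(\tilde x) \leq f(x) + \inn{p}{\tilde x - x}, \qquad \tilde f(x) \leq \tilde f(\tilde x) + \inn{\tilde p}{x - \tilde x} \]
gives $\inn{p - \tilde p}{x - \tilde x} \leq 2\epsilon$. Then a) follows from
\[ |m(a) - m(\tilde a)|^2 = |a - \tilde a|^2 - 2 \inn{p - \tilde p}{x - \tilde x}. \]
Taking $\tilde f = f$ and $\epsilon = 0$ shows that $m$ is injective on $\Gr(f)$, with a Lipschitz inverse. Given $z \in \R^n$, the concave function $f(x) - |x-z|^2/2$ tends to $-\infty$ at infinity, so it has a maximum point $x$. There $x - z \in Df(x)$, and $m(x, x-z) = z$. Hence $m$ is onto.
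\end{proof}

\subsection{Enlarging a convex hole}

\begin{lem} \label{slide}
Let $U, K \subset \R^n$ be closed convex sets such that $U$ has non-empty interior and smooth boundary. Suppose that $U \subset \inter K$ and that every point of $K$ is within distance $\delta$ of $U$. Then there is a homeomorphism
\[ \R^n \setminus \inter U \longrightarrow \R^n \setminus \inter K \]
which maps $\partial U$ onto $\partial K$, moves no point by more than $\delta$, and fixes all points at distance at least $2\delta$ from $U$.
\end{lem}

\begin{proof}
Let $\mathbf n(q)$ be the outward unit normal at $q \in \partial U$. The map $(q,r) \mapsto q + r\,\mathbf n(q)$ is a homeomorphism from $\partial U \times [0,\infty)$ onto $\R^n \setminus \inter U$. Its inverse is given by the nearest point of $U$ and the distance to $U$.

The normal ray at $q$ starts in $\inter K$ and lies outside $K$ for $r > \delta$. By convexity there is a number $\rho(q) \in (0,\delta]$ such that the ray lies in $\inter K$ for $r < \rho(q)$ and outside $K$ for $r > \rho(q)$. For fixed $r$ both conditions are open in $q$, so $\rho$ is continuous. In these coordinates $\R^n \setminus \inter K = \{ r \geq \rho(q) \}$, and the required map is
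\[ (q,r) \longmapsto \bigl(q, \ \max\{ r, \ \rho(q) + r/2 \} \bigr). \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{main_thm}}
By Proposition \ref{smooth}, it remains to construct $\Psi_t$.

\medskip

{\it Step 1: the two sheets as subsets of $\R^n$.}
Consider the translates $U'_v = U_v - v$ and $K_v = \check v - v$. By Lemma \ref{minty} b), $m$ maps both $\Gr(f_t)$ and $\Gr(\check\nu)$ homeomorphically onto $\R^n$. We obtain $\Lambda_t$ from the first graph by deleting the sets $\inter U_v \times \{v\}$, and $\Lambda_0$ from the second by deleting the sets $\inter \check v \times \{v\}$. Together with \eqref{seam} and Lemma \ref{pl_double}, this gives
\begin{align*}
m(\Lambda_t) &= \R^n \setminus \bigcup_v \inter U'_v, & m(\Lambda_t^\Z) &= \bigcup_v \partial U'_v, \\
m(\Lambda_0) &= \R^n \setminus \bigcup_v \inter K_v, & m(\Lambda_0^\Z) &= \bigcup_v \partial K_v.
\end{align*}
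Now apply Lemma \ref{minty} a), with $f = \tilde f = \check\nu$ and $\epsilon = 0$, to a point of $\check u \times \{u\}$ and a point of $\check v \times \{v\}$. It shows that for $u \neq v$ the distance between $K_u$ and $K_v$ is at least $|u-v| \geq 1$.

\medskip

{\it Step 2: matching the holes.}
By Lemma \ref{cores}, each pair $U'_v \subset \inter K_v$ satisfies the hypotheses of Lemma \ref{slide} with $\delta = c_1 t < 1/4$. The closed $2\delta$-neighborhoods of the sets $U'_v$ are pairwise disjoint by Step 1. The homeomorphisms given by Lemma \ref{slide} therefore combine into a homeomorphism $\Theta \colon m(\Lambda_t) \to m(\Lambda_0)$. It maps $m(\Lambda_t^\Z)$ onto $m(\Lambda_0^\Z)$ and moves no point by more than $c_1 t$.

\medskip

{\it Step 3: doubling.}
Let $H \colon \Lambda_t \to \Lambda_0$ be the homeomorphism defined by $m \circ H = \Theta \circ m$. It maps $\Lambda_t^\Z$ onto $\Lambda_0^\Z$. Lemma \ref{minty} a) and Lemma \ref{properties} b) give
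\[ |H(a) - a|^2 \leq c_1^2 t^2 + 4 c_2 t \qquad \text{for all } a \in \Lambda_t. \]
Both $\Lambda_t$ and $\Lambda_0$ are sheets, so the formula
\[ \Psi_t(j_\pm(a)) = j_\pm(H(a)) \]
defines a homeomorphism between the doubles $\mathcal L_t = L(\Lambda_t)$ and $\hat\Xi = L(\Lambda_0)$. Since $j_\pm$ do not increase distances, $\Psi_t$ moves no point by more than $c\sqrt t$, where $c^2 = c_1^2 t_0 + 4c_2$. As $\Psi_t$ is a bijection, the Hausdorff distance between $\mathcal L_t$ and $\hat\Xi$ is at most $c \sqrt t$. \qed

\begin{rem}
We did not assume that $\hat\Xi$ is a topological manifold; this follows from the theorem. On the other hand, the lifts of plane curves built in \cite{Mat1} are exactly cylindrical away from the vertices, a feature used there for applications to toric varieties. It is not part of the theorem, and we do not claim it for $\mathcal L_t$.
\end{rem}

\end{document}
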